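\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\OO}{{\cal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\begin{center}
\Large \bf A short proof of the codimension bound\\ for non-rigid hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{quote}\small
We give a short proof of a theorem of Eckl and Pukhlikov: for $M\geq 5$, the hypersurfaces of degree $M$ in $\PP^M$ are factorial and birationally superrigid outside a closed set of codimension at least $\binom{M-3}{2}+1$. At a quadratic singular point we obtain the $4n^2$-inequality from the case of a smooth surface by one linear projection, instead of following a sequence of blow ups.

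Bibliography: 19 titles.
\end{quote}
\vspace{0.5cm}

\noindent{\bf 1. Statement of the main result and plan of the proof.}
We work over $\CC$ and fix $M\geq 5$. Let ${\cal F}$ be the projective space of hypersurfaces of degree $M$ in $\PP^M$. Suppose that $V\in{\cal F}$ is factorial and terminal, with $\Pic V={\mathbb Z}H$, where $H=-K_V$ is the hyperplane class. A {\it maximal singularity} of a mobile linear system $\Sigma\subset|nH|$ is an exceptional divisor $E$ over $V$ with
$$
\ord_E\Sigma>n\,a(E),
$$
where $a(E)$ is the discrepancy. The variety $V$ is {\it birationally superrigid} if no mobile system has a maximal singularity. By the Noether--Fano inequality, every birational map from $V$ to a Mori fibre space is then an isomorphism. Write ${\cal F}_{\rm srigid}$ for the set of factorial, birationally superrigid members of ${\cal F}$. We reprove the main result of \cite{EP}.

\medskip
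{\bf Theorem 1.} {\it The set ${\cal F}\setminus{\cal F}_{\rm srigid}$ lies in a Zariski closed subset of ${\cal F}$ of codimension at least $\binom{M-3}{2}+1$.}
\medskip

In affine coordinates centred at a point $o\in V$, write the equation of $V$ as $q_1+\dots+q_M=0$, with $q_i$ a form of degree $i$. Let ${\cal U}\subset{\cal F}$ consist of the hypersurfaces that satisfy the following two conditions at every point $o$.
\begin{itemize}
\item[(R)] Either $q_1\neq0$, or the rank of $q_2$ is at least $5$.
\item[(L)] Only finitely many lines on $V$ contain $o$. Equivalently, $q_1,\dots,q_M$ have finitely many common zeros in $\PP^{M-1}$.
\end{itemize}
Theorem 1 is the combination of the next two statements.

\medskip
{\bf Theorem 2.} {\it The set ${\cal F}\setminus{\cal U}$ is closed, of codimension at least $\binom{M-3}{2}+1$.}

\medskip
{\bf Theorem 3.} {\it The inclusion ${\cal U}\subset{\cal F}_{\rm srigid}$ holds.}
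\medskip

Theorem 2 is proved in Sec.~2. Theorem 3 comes from comparing a local lower bound for multiplicities with two global upper bounds. The lower bound is proved in Secs.~3 and 4, and the upper bounds in Sec.~5.

Let $V\in{\cal U}$. At a singular point, (R) provides five partial derivatives with independent linear parts, so
$$
\dim\Sing V\leq M-5 .
$$
In particular $V$ is irreducible and normal. By Grothendieck's theorems, a local complete intersection that is smooth in codimension $3$ is factorial, and the Picard group of a hypersurface of dimension at least $3$ is ${\mathbb Z}H$; see \cite[XI.3.14, XII.3.7]{SGA2}. Both apply to $V$.

\medskip
{\bf Proposition 1.} {\it Let $B$ be the centre of a maximal singularity of a mobile system $\Sigma\subset|nH|$, and $o\in B$ a general point. Let $D_1,D_2\in\Sigma$ have no common component, and let $Z=(D_1\circ D_2)$ be their intersection cycle.

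{\rm (i)} If $\codim_VB=2$, then $\mult_oD_1>n$.

{\rm (ii)} If $\codim_VB\geq3$, then $\mult_oZ>4n^2$.}

\medskip
{\bf Lemma 1.} {\it If $D\in|nH|$ and $C\subset V$ is an irreducible curve disjoint from $\Sing V$, then $\mult_CD\leq n$.}

\medskip
{\bf Lemma 2.} {\it For every $o\in V$ and every effective cycle $Y$ on $V$ of pure dimension $d\geq1$,}
$$
\mult_oY\leq\frac{M+1-d}{M}\deg Y .
$$

{\bf Proof of Theorem 3.} Suppose that a mobile system has a maximal singularity, and use the notation of Proposition 1. If $\dim B=M-3$, a general linear section of $B$ of dimension one misses $\Sing V$, and (i) contradicts Lemma 1. Otherwise (ii) applies. But $Z$ has dimension $M-3$ and degree $Mn^2$, so Lemma 2 gives $\mult_oZ\leq4n^2$. Thus there are no maximal singularities.

Terminality of $V$ has not been used, and it now follows. Given an exceptional divisor $E$, the hypersurfaces of large degree $n$ through its centre cut out a mobile system $\Sigma$ with $0<\ord_E\Sigma\leq n\,a(E)$. Q.E.D.

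\medskip
{\bf Remark 1.} (i) The overall scheme above is that of \cite{Pukh98,EP}. The main difficulty is Proposition 1(ii) for $B\subset\Sing V$. In \cite{EP} it is handled by showing that quadratic singularities of rank $\geq5$ persist under blow ups, counting multiplicities along the resolution of $E$, and minimizing a quadratic form. The weights in that count needed a correction, made in \cite{Pukh17a}; see \cite[Sec.~2.3]{Pukh24}. The stronger inequality of \cite{Pukh17b} covers quadratic points only from rank $7$ on. The bound $\binom{M-1}{2}+1$ for $M\geq8$, obtained in \cite{Pukh24} and not reproved here, still uses the counting argument for the lower ranks.

(ii) The new step in this note is Theorem 4 in Sec.~4, which replaces all of that argument. It rests on inversion of adjunction and on a colength estimate for ideals on a smooth surface. These are the two tools that give the classical $4n^2$-inequality at a smooth point, by an approach due to Corti \cite{Co}. General projections of Cohen--Macaulay subschemes were used to bound log canonical thresholds in \cite{dFEM03}. The change of discrepancies under a general projection of a singular variety was used in \cite{dF12,dFM}. What we add is that at a three-dimensional node one hyperplane compensates for the ramification, so that no constant is lost.

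(iii) Lemmas 1 and 2 are Pukhlikov's cone construction and his hypertangent divisors \cite{Pukh98}; see \cite{Ko} for an exposition of the first, and \cite{Pukh03} for the use of condition (L) in the second. We include their proofs. The count in Sec.~2 uses the linear span of a curve as in \cite{Pukh01,EP}, and is close to Tseng's version of that method \cite{Ts17,Ts19}. Because (L) is a single closed condition, one count covers smooth and singular points together.

(iv) Superrigidity without any condition on lines is known when the dimension is large compared with the singularities \cite{dF12,LZ}, and for nodal hypersurfaces with $M\geq6$ \cite{dF21}. These results do not give Theorem 1 for all $M\geq5$, and we do not use them.
\vspace{0.3cm}

\noindent{\bf 2. The two codimension counts.}
Let $P_i$ be the vector space of forms of degree $i$ on $\PP^{M-1}$. For an irreducible variety $Y\subset\PP^{M-1}$, let $h_Y(i)$ be the codimension in $P_i$ of the forms that vanish on $Y$. If the linear span $\Lambda$ of $Y$ has dimension $b$, then
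\begin{equation}\label{hilb}
h_Y(i)\geq\binom{\dim Y+i}{i}\qquad\mbox{and}\qquad h_Y(i)\geq bi+1 .
\end{equation}
For the first inequality, project $Y$ linearly onto $\PP^{\dim Y}$ and pull back forms. For the second, the products of $i$ linear forms on $\Lambda$ make up a closed cone of dimension $bi+1$, and no non-zero element of this cone vanishes on $Y$.

\medskip
{\bf Proposition 2.} {\it The closed set $W\subset P=P_1\times\dots\times P_M$ of tuples with infinitely many common zeros in $\PP^{M-1}$ has codimension at least $\binom M2$.}
\medskip

{\bf Proof.} Since $W$ is defined over ${\mathbb Q}$, it has a point $(q_1,\dots,q_M)$ whose coefficients generate a field of transcendence degree $\dim W$. Let $C$ be an irreducible curve on which all $q_i$ vanish, and $\Lambda$ its linear span. Put $b=\dim\Lambda$ and $s=M-b\geq1$. Choose a chain
$$
\Lambda=Y_0\supset Y_1\supset\dots\supset Y_M\supset C,
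$$
where $Y_i$ is an irreducible component of $Y_{i-1}\cap\{q_i=0\}$. Each $Y_i$ spans $\Lambda$. Call the index $i$ {\it idle} if $Y_i=Y_{i-1}$. Every other index lowers the dimension by one, so at most $b-1$ indices are not idle, and at least $s+1$ are idle.

Let $\Bbbk_i\subset\CC$ be the smallest algebraically closed field over which $\Lambda$ and $q_1,\dots,q_i$ are defined. Then $Y_i$ is defined over $\Bbbk_i$. The transcendence degree of $\Bbbk_0$ is at most $(b+1)(s-1)$, the dimension of the Grassmannian. That of $\Bbbk_i$ over $\Bbbk_{i-1}$ is at most $\dim P_i$. For idle $i$ it is at most $\dim P_i-h_{Y_{i-1}}(i)$, because $q_i$ vanishes on $Y_{i-1}$. Adding up, we get
$$
\codim_PW\geq\sum_{i\ {\rm idle}}h_{Y_{i-1}}(i)-(b+1)(s-1).
$$
By (\ref{hilb}), the first $s$ idle indices and the last term together contribute at least
$$
\sum_{j=1}^s(bj+1)-(b+1)(s-1)=b\binom s2+b+1>\binom s2 .
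$$
Let $i$ be the next idle index. Then $2\leq i\leq M$ and $\dim Y_{i-1}=b-(i-1-s)=M+1-i$. If $i<M$, this index contributes at least $\binom{M+1}{i}>\binom M2$. If $i=M$, it contributes more than $bM$, and
$$
\binom s2+bM>\binom s2+s+(s+1)+\dots+(M-1)=\binom M2.\qquad\mbox{Q.E.D.}
$$

{\bf Proof of Theorem 2.} The pairs $(o,V)$ with $o\in V$ at which (R) fails form a closed subset of $\PP^M\times{\cal F}$, and the same holds for (L). So their images in ${\cal F}$ are closed.

Fix $o$. The requirement $o\in V$ is one condition. Failure of (R) adds $M+\binom{M-3}{2}$ conditions, since the symmetric $M\times M$ matrices of rank $\leq4$ have codimension $\binom{M-3}{2}$. Failure of (L) adds at least $\binom M2$, by Proposition 2. Letting $o$ vary lowers the codimension by at most $M$. The two images therefore have codimension at least $\binom{M-3}{2}+1$ and $\binom{M-1}{2}$ respectively, and the first number is the smaller. Q.E.D.
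\vspace{0.3cm}

\noindent{\bf 3. Reduction of the $4n^2$-inequality to dimension three.}
Let $X$ be a normal Gorenstein variety, $\fa$ a non-zero ideal sheaf and $c>0$ a rational number. Write $A_X(E)=a(E,X)+1$. The pair $(X,\fa^c)$ is {\it not klt at $o$} if some prime divisor $E$ on or over $X$, whose centre contains $o$, satisfies $A_X(E)\leq c\ord_E\fa$. Restrictions of $\fa$ to subvarieties are denoted by the same letter. We use two published results.

\medskip
(I) {\it Inversion of adjunction} \cite[Theorem 5.50]{KM}. Let $S\ni o$ be a Cartier divisor on $X$ that is normal at $o$, and assume that $\fa$ does not vanish identically on $S$ near $o$. If an exceptional divisor $E$ whose centre contains $o$ satisfies
$$
A_X(E)\leq\ord_ES+c\ord_E\fa,
$$
then $(S,\fa^c)$ is not klt at $o$. (The reference treats boundary divisors. Apply it to $c/N$ times the sum of the divisors of $N>c$ general elements of $\fa$.)

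\medskip
(II) {\it Colength on a smooth surface} \cite[Theorem 1.1]{dFEM04}. Let $o$ be a smooth point of a surface $S$, and $\fb\subset\OO_{S,o}$ an ideal of finite colength. If $(S,\fb^t)$ is not klt at $o$, then $\dim_\CC\OO_{S,o}/\fb\geq2/t^2$.
\medskip

We also need an elementary fact. If $\fa$ is generated by a regular sequence $f,g$ in a local ring $\OO$, then $\fa^i/\fa^{i+1}$ is free of rank $i+1$ over $\OO/\fa$. Hence
\begin{equation}\label{filt}
\OO/\fa^k\ \mbox{ has a filtration with $\textstyle\binom{k+1}{2}$ quotients, all isomorphic to }\ \OO/\fa .
\end{equation}

{\bf Proof of Proposition 1.} Let $E$ be the maximal singularity, $\delta=\codim_VB$, and $\fa$ the ideal sheaf of $D_1\cap D_2$. Since $\ord_E\fa\geq\ord_E\Sigma>n\,a(E)$, we can fix a rational $c$ with
$$
0<c<1/n,\qquad a(E)<c\ord_E\fa .
$$
Take a general flag of linear subspaces through the general point $o\in B$, and let $V_d$ be the resulting section of $V$ of dimension $d$. If $o$ is smooth on $V$, it is smooth on every $V_d$. If $o$ is singular, then $\delta\geq4$, and for $d\geq3$ it is a quadratic point of $V_d$ of rank at least $4$, hence a normal point. In what follows $d\geq1$ in the first case and $d\geq3$ in the second. We claim that
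\begin{equation}\label{cut}
(V_d,\fa^c)\ \mbox{ is not klt at $o$ for }\ d<\delta .
\end{equation}

Every linear subspace of codimension $\dim B$ meets $B$, and $o\in B$ is general. So $V_\delta$ is a general linear section of $V$, and Bertini's theorem applies to it. Take a log resolution of $V$ on which $E$ appears. The preimage of $V_\delta$ is a resolution of $V_\delta$ and meets the exceptional divisors transversally. Its intersection with $E$ has a component $E_0$ with centre $o$. By adjunction $a(E_0,V_\delta)=a(E)$, and $\ord_{E_0}\fa\geq\ord_E\fa$. Since $V_{\delta-1}$ passes through $o$,
$$
A_{V_\delta}(E_0)<1+c\ord_{E_0}\fa\leq\ord_{E_0}V_{\delta-1}+c\ord_{E_0}\fa .
$$
Now (I) gives (\ref{cut}) for $d=\delta-1$. For $d\geq2$ the zeros of $\fa$ have codimension two in $V_d$, so a divisor that violates the klt condition is exceptional. Thus (I) also carries (\ref{cut}) from $d$ to $d-1$, and the claim follows.

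If $\delta=2$, then $o$ is smooth. On the curve $V_1$, (\ref{cut}) says that $\fa$ vanishes at $o$ to order at least $1/c$. Hence $\mult_oD_1\geq1/c>n$, which is (i).

Let $\delta\geq3$ and $m=\mult_oZ$. The scheme $D_1\cap D_2$ is Cohen--Macaulay. So its sections by $V_3$ and $V_2$, a curve and a finite scheme, also have multiplicity $m$ at $o$. If $o$ is smooth, apply (II) on $V_2$ to $\fb=\fa^k$ and $t=c/k$. By (\ref{filt}) and (\ref{cut}),
$$
\binom{k+1}{2}m\geq\frac{2k^2}{c^2},
$$
and $k\to\infty$ gives $m\geq4/c^2$. If $o$ is singular, it is a node of $V_3$, and by Bertini's theorem the only singular point of $V_3$. Then (\ref{cut}) and Theorem 4 below again give $m\geq4/c^2$. In both cases $m>4n^2$. Q.E.D.
\vspace{0.3cm}

\noindent{\bf 4. Projection of a three-dimensional node.}
By a {\it node} we mean a double point whose quadratic part is non-degenerate.

\medskip
{\bf Theorem 4.} {\it Let $X=\{F=0\}\subset\Af^4$ be a normal irreducible hypersurface with a node at the origin $o$. Let $\fa=(f,g)\subset\CC[X]$ define a one-dimensional scheme $\Gamma$. If $(X,\fa^c)$ is not klt at $o$, then $\mult_o\Gamma\geq4/c^2$.}
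\medskip

{\bf Proof.} Let $\fm$ be the maximal ideal of $\OO=\OO_{X,o}$, and $m=\mult_o\Gamma$. Choose a divisor $E$ whose centre contains $o$, such that $v=\ord_E$ satisfies $A_X(E)\leq c\,v(\fa)$. A node is klt, so $v(\fa)>0$ and the centre of $E$ lies in $\Gamma$. General linear coordinates $x,y,z,w$ have the following properties.
\begin{itemize}
\item[(a)] The projection $\pi=(x,y,z)\colon X\to\Af^3$ is finite, and $\Gamma\cap\pi^{-1}(0)=\{o\}$.
\item[(b)] The sequence $f,g,x$ is regular in $\OO$, and $\dim_\CC\OO/(f,g,x)=m$.
\item[(c)] $v(\partial F/\partial w)=v(\fm)\leq v(x)$.
\end{itemize}
Property (c) holds because the partial derivatives of $F$ generate $\fm$ at a node, and $\partial F/\partial w$ is a general linear combination of them.

Put $R=\OO_{\Af^3,0}\subset\OO$ and $S=\{x=0\}\subset\Af^3$. For $k\geq1$ consider the ideal
$$
\fb=\fa^k\cap R .
$$
We bound the colength of $\fb$ on the plane $S$ from above and from below.

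{\it Upper bound.} By (a), $\OO/\fa^k$ is a finite $R$-module. By (b) and (\ref{filt}), its $x$-adic completion is a free $\CC[[x]]$-module of rank $\binom{k+1}{2}m$. Since $R/\fb$ is an $R$-submodule of $\OO/\fa^k$, its completion is free of at most that rank. Therefore
\begin{equation}\label{upper}
\dim_\CC R/(\fb,x)\leq\binom{k+1}{2}m .
\end{equation}

{\it Lower bound.} The restriction of $v$ to $\CC(x,y,z)$ equals $r\ord_{E'}$, where $r\geq1$ and $E'$ is a divisor over $\Af^3$. The centre of $E'$ contains $0$ and lies in the curve $\pi(\Gamma)$, so $E'$ is exceptional. Put $\omega=dx\wedge dy\wedge dz$. The Hurwitz formula gives $1+\ord_E\pi^*\omega=r(1+\ord_{E'}\omega)$, and the form $\pi^*\omega/(\partial F/\partial w)$ generates the canonical sheaf of $X$. Using (c) and $v(\fb)\geq k\,v(\fa)$, we obtain
$$
rA_{\Af^3}(E')=A_X(E)+v(\partial F/\partial w)\leq\frac ck\,v(\fb)+v(x).
$$
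After division by $r$ this reads
$$
A_{\Af^3}(E')\leq\ord_{E'}S+\frac ck\ord_{E'}\fb .
$$
By (I), the pair $(S,\fb^{c/k})$ is not klt at $0$. By (II),
\begin{equation}\label{lower}
\dim_\CC R/(\fb,x)\geq 2k^2/c^2 .
\end{equation}

Comparing (\ref{upper}) with (\ref{lower}) and letting $k\to\infty$, we get $m\geq4/c^2$. Q.E.D.

\medskip
{\bf Remark 2.} Condition (R) entered the proof of Theorem 3 only through two consequences: $\codim_V\Sing V\geq4$, and every singular point is quadratic of rank at least $4$. These are the hypotheses under which the $4n^2$-inequality is proved in \cite{Pukh17a}.
\vspace{0.3cm}

\noindent{\bf 5. The global bounds for multiplicities.}
It remains to prove the two lemmas of Sec.~1.

\medskip
{\bf Proof of Lemma 1.} Let $F$ be the form defining $V$. Fix $x_0\in C$ and take a general vector $p\in\CC^{M+1}$. Write points of the total space of $\OO_C(1)$ as pairs $(x,t)$, up to a common scalar, and consider the curve $T$ given by
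$$
t^{-1}F(x+tp)=\partial_pF(x)+\dots+F(p)\,t^{M-1}=0 .
$$
It is finite and flat of degree $M-1$ over $C$. The map $\psi(x,t)=[x+tp]$ sends $T$ to $V$, and $\psi^*H$ is the pull-back of $\OO_C(1)$. So $\psi^*H$ has degree $e=(M-1)\deg C$.

The line through $x_0$ and $[p]$ is transversal to $V$ at $x_0$. It contains no other point of $D$, since $D$ has codimension two in $\PP^M$. Hence $\psi$ maps the fibre of $T$ over $x_0$ into $V\setminus D$. Every component of $T$ meets this fibre, so $\psi^*D$ is an effective divisor on $T$ of degree $ne$.

As $C$ misses $\Sing V$, the polars $\partial_pF$ have no base point on $C$. By Bertini's theorem $\partial_pF$ has $e$ distinct zeros $x\in C$. Each gives a point $(x,0)\in T$ that maps into $C$, and so contributes at least $\mult_CD$ to the degree of $\psi^*D$. Thus $e\mult_CD\leq ne$. Q.E.D.

\medskip
{\bf Proof of Lemma 2.} We may assume that $Y$ is irreducible and contains $o$. We use induction on $d$. For $d=1$ the claim is $\mult_oY\leq\deg Y$, which always holds.

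Let $d\geq2$ and $j=M+1-d<M$. By (L), the cone $\{q_1=\dots=q_M=0\}\subset\Af^M$ has dimension at most $1$. So the cone $\{q_1=\dots=q_j=0\}$ has dimension at most $1+M-j=d$. If it contained $Y\cap\Af^M$, the latter would be one of its components. Then $Y\subset V$ would be a cone with vertex $o$ of dimension at least $2$, contrary to (L).

Hence there is a least $i\leq j$ such that $q_i$ does not vanish on $Y$. On $Y$ we have $q_i=-(q_{i+1}+\dots+q_M)$, which lies in the $(i+1)$-st power of the maximal ideal of $o$. The cycle cut on $Y$ by the hypersurface $\{q_i=0\}\subset\PP^M$ therefore has degree $i\deg Y$ and multiplicity at least $(i+1)\mult_oY$ at $o$. By the induction hypothesis,
$$
\mult_oY\leq\frac{i}{i+1}\cdot\frac{j+1}{M}\deg Y\leq\frac jM\deg Y.\qquad\mbox{Q.E.D.}
$$

\end{document}
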